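\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}
\usepackage{cite}
\usepackage[british]{babel}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]

\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\Exp{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\1{{\mathbf 1}}
\def\re{{\mathrm e}}

\title{A short proof of threshold behaviour\\ for rank-driven Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a rank-driven Markov process, $K$ out of $N$ values in $[0,1]$ are selected at each step according to their ranks and are resampled uniformly. Grinfeld, Knight and Wade proved that, in equilibrium and as $N \to \infty$, the mean number of values below $s$ has a finite limit for $s$ below an explicit threshold $s^*$ and diverges for $s$ above it, and that for eventually uniform selection rules a typical value is asymptotically $U[s^*,1]$. We give a short proof of both statements. It rests on one inequality, obtained by comparing an exponential moment before and after a single step in equilibrium, and it needs no return times, excursions or couplings. The argument also dispenses with the irreducibility hypotheses for $0<s<1$, and covers the critical level $s = s^*$.
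\end{abstract}

\section{Introduction}

In the evolution model of Bak and Sneppen \cite{bs}, $N$ species sit on a cycle and each carries a fitness in $[0,1]$. At every step the least fit species and its two neighbours draw new fitnesses from $U[0,1]$, the uniform distribution on $[0,1]$. The model is known for generating its own threshold: for large $N$, a typical equilibrium fitness is seen to be uniform on an interval $[s^*,1]$. Rigorous work on this picture includes that of Meester and Znamenski \cite{mz} and a recent preprint of H\'enard \cite{henard}.

In the mean-field versions of the model \cite{fsb,deboer}, the neighbours are replaced by species drawn at random. Grinfeld, Knight and Wade \cite{gkw1,gkw} embedded these versions in the class of \emph{rank-driven processes}, where the ranks of the values to be resampled follow an arbitrary prescribed law. The main results of \cite{gkw}, Theorems 3.1 and 3.2 there, identify the threshold in terms of that law and give the $U[s^*,1]$ limit. Veerman and Prieto \cite{vp} later obtained a limit of the same form for a deterministic approximation, in which the fitnesses are treated as independent.

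The only proof of the general theorems that we know of is the original one. It studies the number of values below a level $s$, which is a Markov chain, through its excursions from $0$. For $s<s^*$ it establishes uniform irreducibility, uniform exponential moments for return times, and hitting and occupation estimates, and then couples excursions of the chain with those of an `$N=\infty$' chain. For $s > s^*$ a separate supermartingale argument shows that mean return times diverge.

The purpose of this note is to show that none of this excursion theory is needed. The counting chain has a finite state-space and a \emph{monotone} drift, so the sign of the drift at any one state $m$ controls the drift on the whole of one side of $m$. One step of the chain in equilibrium turns this into an exponential tail bound on that side (Lemma \ref{lem:tail}). Taking $m$ fixed gives the threshold, and taking $m$ proportional to $N$ gives the uniform law.

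The counting chain, its drift and the `$N=\infty$' chain come from \cite{deboer,gkw}, and exponential Lyapunov functions appear in \cite{gkw} as supermartingales, following Hajek \cite{hajek} among others. Bounding a stationary law by setting the mean increment of a test function to zero is a standard device in queueing theory: see \cite{bgt,gz} and, for exponential test functions, \cite{hm,jhm}. The subsequence argument that identifies the limit is also standard. Our contribution is the observation that a single two-sided bound of this kind yields both theorems. We prove it from scratch, and use no result of \cite{gkw}.

Section \ref{model} defines the process and states the theorems. Section \ref{remarks} contains some further remarks, and Section \ref{proofs} contains the proofs.

\section{Rank-driven processes and threshold behaviour}
\label{model}

Write $\N := \{1,2,\ldots\}$ and $\Z^+ := \{0,1,2,\ldots\}$, and fix $K \in \N$. For each $N \geq K$, let $R^N = (R^N_1, \ldots, R^N_K)$ be an exchangeable random vector whose components are distinct elements of $\{1,\ldots,N\}$. The state of the process at time $t \in \Z^+$ is a list $X_t^{(1)} \leq \cdots \leq X_t^{(N)}$ of values in $[0,1]$, with an arbitrary initial law. In one step, the values whose ranks are given by a fresh copy of $R^N$ are exchanged for $K$ fresh independent $U[0,1]$ variables, and the list is sorted again. We write $\Pr_N$ and $\Exp_N$ for probability and expectation in this model. For $s \in [0,1]$ and $n \in \Z^+$, set
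\[ C_t^N(s) := \# \{ i : X_t^{(i)} \leq s \}, \qquad G_N(n) := \Pr_N [ R_1^N \leq n ] . \]

We keep the labels that \cite{gkw} gives to its hypotheses. The basic one is the following.
\begin{itemize}
\item[(A2)] For all $k \leq K$ and all distinct $i_1, \ldots, i_k \in \N$, the probability $\Pr_N [ R_1^N = i_1, \ldots, R_k^N = i_k ]$ converges as $N \to \infty$.
\end{itemize}
Under (A2) we may define
\[ G(n) := \lim_{N \to \infty} G_N(n), \qquad s^* := \lim_{n \to \infty} G(n) \in [0,1] . \]
For the uniform law one also asks that the remaining mass $1-s^*$ be spread evenly.
\begin{itemize}
\item[(A4)] For some integer $n_0 \geq 2$,
\[ \lim_{N \to \infty} \sup_{n_0 \leq n \leq N} \left| \frac{N ( G_N(n) - s^* )}{n-n_0+1} - (1-s^*) \right| = 0 . \]
\end{itemize}
Two further hypotheses, (A1) and (A3), are imposed in \cite{gkw}. They require rank $1$ (every rank, if $K=1$) to be selected with positive probability, for each $N$ and in the limit respectively. In particular, (A3) implies $G(1)>0$. We need only this consequence, and only at the endpoints $s \in \{0,1\}$.

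\begin{theo}
\label{thm:threshold}
Assume (A2). Let $s \in (0,1)$, or let $s \in [0,1]$ and $G(1)>0$. Then
\[ \lim_{N \to \infty} \lim_{t \to \infty} \Exp_N [ C_t^N(s) ] \]
exists in $[0,\infty]$. It is finite if $s < s^*$ and infinite if $s \geq s^*$.
\end{theo}

Let $V$ be the distribution function of $U[s^*,1]$, so that $V(s) = 0$ for $s<s^*$, $V(s) = (s-s^*)/(1-s^*)$ for $s^* \leq s < 1$, and $V(1)=1$.

\begin{theo}
\label{thm:uniform}
Assume (A2) and (A4). Let $s \in (0,1)$, or let $s \in [0,1]$ and $G(1)>0$. Then
\[ \lim_{N \to \infty} \lim_{t \to \infty} N^{-1} \Exp_N [ C_t^N(s) ] = V(s) . \]
\end{theo}

Here $N^{-1} \Exp_N [ C_t^N(s)]$ is the probability that a value picked uniformly from the list is at most $s$. These two statements contain Theorems 3.1 and 3.2 of \cite{gkw}. The first of those does not address $s=s^*$.

\section{Further remarks}
\label{remarks}

\subsubsection*{Other selection profiles}

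The proof of Theorem \ref{thm:uniform} also gives the limit law when (A4) fails. Suppose only that
\[ H(x) := \lim_{N \to \infty} G_N ( \lfloor xN \rfloor ) \]
exists for each $x \in (0,1)$, and let $U$ be a $U[0,1]$ variable. If $s \in (0,1)$ is not an atom of $H(U)$, then, since $H$ is nondecreasing, condition (\ref{crossing}) below holds with $v = \Pr [ H(U) \leq s ]$. Nothing else about the selection rule is used in that proof, so a typical value converges in distribution to $H(U)$. For example, always replacing the minimum and the maximum gives $H \equiv 1/2$, which recovers the point mass at $1/2$ found in \cite[Remark 3.2]{gkw}.

\subsubsection*{Irreducibility}

Lemma 6.1 of \cite{gkw} asserts that the counting chain is irreducible under (A1). This can fail: if $K=2$ and the two smallest values are always replaced, then (A1)--(A3) hold, but the count cannot increase from any state $n \geq 2$. The theorems are unaffected, because it suffices to have one state that is accessible from all the others.

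\section{General thresholds: Proofs for Section \ref{model}}
\label{proofs}

\subsection{Overview}

Section \ref{sec:chain} describes the counting chain, Section \ref{sec:tail} proves the tail bound, and Section \ref{sec:limit} identifies limits of stationary distributions. The theorems follow in Section \ref{sec:end}.

We first dispose of the endpoints, where $G(1)>0$ and hence $s^*>0$. For $s=1$ we have $C_t^N(1) = N$ for all $t$. For $s=0$, almost surely the count never increases, and while it is positive it decreases at each step with probability at least $G_N(1)$. So $\Exp_N [ C_t^N(0) ] \to 0$ as $t \to \infty$, for all large $N$. Both theorems therefore hold at the endpoints. From now on, $s \in (0,1)$ is fixed.

\subsection{The Markov chain $C_t^N(s)$}
\label{sec:chain}

When $C_t^N(s) = n$, the values in $[0,s]$ are those of ranks $1, \ldots, n$. Thus $C_t^N(s)$ is a Markov chain on $\{0,\ldots,N\}$, whose transition matrix $p_N$ describes the move
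\begin{equation}
\label{step}
n \mapsto n + B - A_N(n), \qquad A_N(n) := \sum_{i=1}^K \1 \{ R_i^N \leq n \} ,
\end{equation}
where $B$ is a ${\rm Bin}(K,s)$ variable independent of $R^N$. The increment is at most $K$ in absolute value, and its mean is $K(s - G_N(n))$.

\begin{lm}
\label{lem:chain}
The chain has a stationary distribution $\pi_N$, to which it converges from every initial law.
\end{lm}
\begin{proof}
Let $a$ be the largest $n$ with $G_N(n) = 0$. Recall that $B$ takes each value in $\{0,\ldots,K\}$ with positive probability. If $n \leq a$, then $A_N(n)=0$ a.s., so the increments $0$ and $+1$ are possible. If $n>a$, then $A_N(n)$ takes some value $j \geq 1$ with positive probability, and $B=j-1$ gives the increment $-1$. Hence $a$ is accessible from every state, and $p_N(a,a)>0$. The chain is therefore finite with a single closed class, which is aperiodic, and the convergence theorem for finite Markov chains applies.
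\end{proof}

Let $Z_N$ have law $\pi_N$, which we extend by zero to $\Z^+$. By Lemma \ref{lem:chain},
\begin{equation}
\label{mean}
\lim_{t \to \infty} \Exp_N [ C_t^N(s) ] = \Exp [ Z_N ] .
\end{equation}

\subsection{The tail bound}
\label{sec:tail}

\begin{lm}
\label{lem:tail}
For all $N \geq K$, $m \in \Z^+$, $\eps>0$ and $y \geq 0$,
\begin{align}
\Pr [ Z_N \geq m+y ] & \leq (2/\eps) \, \re^{-\eps y/(2K)} \quad \textrm{if } G_N(m) \geq s + \eps , \label{upper} \\
\Pr [ Z_N \leq m-y ] & \leq (2/\eps) \, \re^{-\eps y/(2K)} \quad \textrm{if } G_N(m) \leq s - \eps . \label{lower}
\end{align}
\end{lm}
\begin{proof}
Write $Z = Z_N$, and let $D$ be the increment in one step of the chain from $Z$. Then $Z+D$ and $Z$ have the same law. For $|\lambda| \leq 1/K$, the inequality $\re^x \leq 1+x+x^2$ on $[-1,1]$ gives
\[ 0 = \Exp \big[ \re^{\lambda Z} ( \re^{\lambda D} - 1 ) \big] \leq \Exp \big[ \re^{\lambda Z} \big( \lambda K ( s - G_N(Z) ) + \lambda^2 K^2 \big) \big] , \]
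that is,
\begin{equation}
\label{key}
\lambda \, \Exp \big[ ( G_N(Z) - s ) \re^{\lambda Z} \big] \leq K \lambda^2 \, \Exp \big[ \re^{\lambda Z} \big] .
\end{equation}
Put $\delta := G_N(m) - s$, which is non-zero in both cases. Take $\lambda := \delta/(2K)$ and $W := \re^{\lambda (Z-m)}$. Substituting $s = G_N(m) - \delta$ in (\ref{key}) and multiplying by $2K \re^{-\lambda m}$, we get
\[ \tfrac12 \delta^2 \, \Exp [ W ] \leq \Exp \big[ \delta ( G_N(m) - G_N(Z) ) W \big] . \]
If $\delta (Z-m) \geq 0$, the variable inside the last expectation is at most $0$, because $G_N$ is nondecreasing. Otherwise $W<1$, and that variable is at most $|\delta|$. Hence $\Exp [W] \leq 2/|\delta|$. Markov's inequality now gives (\ref{upper}) when $\delta \geq \eps$ and (\ref{lower}) when $\delta \leq -\eps$.
\end{proof}

\subsection{The `$N=\infty$' chain}
\label{sec:limit}

Assume (A2). For fixed $n$, exchangeability gives
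\[ \Exp_N \big[ (1+z)^{A_N(n)} \big] = \Exp_N \prod_{i=1}^K \big( 1 + z \1 \{ R_i^N \leq n \} \big) = \sum_{k=0}^K \binom{K}{k} z^k \, \Pr_N [ R_1^N \leq n, \ldots, R_k^N \leq n ] . \]
The coefficients of this polynomial converge by (A2). So $A_N(n)$ converges in distribution to a variable $A(n)$ with values in $\{0,\ldots,\min(n,K)\}$ and mean $K G(n)$. Consequently $p_N$ converges entrywise to the stochastic matrix $p$ on $\Z^+$ given by (\ref{step}) with $A(n)$ in place of $A_N(n)$.

By a \emph{limit point} we mean a pointwise limit of $\pi_N$ along a subsequence. Its total mass is at most $1$. By diagonal extraction, every subsequence has a limit point.

\begin{lm}
\label{lem:limit}
Assume (A2) and $s^*>0$, and let $a$ be the largest $n$ with $G(n)=0$. Then every non-zero limit point $\mu$ has $\mu(a)>0$, and at most one limit point is a probability distribution.
\end{lm}
\begin{proof}
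The sum in $\pi_N(m) = \sum_{|n-m| \leq K} \pi_N(n) p_N(n,m)$ has at most $2K+1$ terms, so every limit point satisfies $\mu = \mu p$. Exactly as in Lemma \ref{lem:chain}, the state $a$ is accessible under $p$ from every state. Since $\mu = \mu p$ implies $\mu(a) \geq \mu(n) p^t(n,a)$ for all $n$ and $t$, every non-zero invariant measure charges $a$.

Uniqueness follows in the usual way. If $\mu \neq \mu'$ are invariant probability distributions, then $\nu := (\mu - \mu')^+$ satisfies $\nu p \geq \nu$, and equality holds because the two sides have the same finite mass. Thus $(\mu-\mu')^+$ and, likewise, $(\mu'-\mu)^+$ are non-zero invariant measures. Both must charge $a$, which is impossible.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:threshold} and \ref{thm:uniform}}
\label{sec:end}

By (\ref{mean}), it remains to study $\Exp [Z_N]$.

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
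Suppose that $s<s^*$. Choose $m$ and $\eps>0$ with $G(m) > s+\eps$. Then (\ref{upper}) holds, with these $m$ and $\eps$, for all large $N$. So the $Z_N$ are uniformly integrable, and every limit point is a probability distribution with finite mean. By Lemma \ref{lem:limit} there is just one limit point, say $\pi$. Hence $\pi_N \to \pi$ and $\Exp [Z_N] \to \sum_n n \pi(n) < \infty$.

Suppose that $s>s^*$, and put $\eps := (s-s^*)/2$. For each fixed $m$, we have $G_N(2m) \leq s - \eps$ for all large $N$. By (\ref{lower}),
\[ \liminf_{N \to \infty} \Exp [Z_N] \geq m \liminf_{N \to \infty} \Pr [ Z_N > m ] \geq m \big( 1 - (2/\eps) \re^{-\eps m/(2K)} \big) , \]
and the right-hand side tends to infinity with $m$.

These are the two cases stated in \cite{gkw}. For the additional case $s=s^*$, let $\mu$ be a limit point. Apply (\ref{key}) with $\lambda = -\theta$, where $0<\theta \leq 1/K$, and let $N \to \infty$ along the subsequence. By dominated convergence,
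\[ \sum_{n \in \Z^+} \mu(n) ( s - G(n) ) \re^{-\theta n} \leq K \theta . \]
All the terms are non-negative, since $G(n) \leq s^* = s$. Keeping only the term $n=a$ and letting $\theta \downarrow 0$ gives $\mu(a) = 0$, so $\mu = 0$ by Lemma \ref{lem:limit}. Thus $\pi_N(n) \to 0$ for every $n$, and $\Exp [Z_N] \to \infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
By (A4), $G_N ( \lfloor xN \rfloor ) \to H(x) = s^* + (1-s^*) x$ for each $x \in (0,1)$. With $v = V(s)$, we have
\begin{equation}
\label{crossing}
H(x) > s \ \textrm{ for } x \in (v,1), \qquad H(x) < s \ \textrm{ for } x \in (0,v) .
\end{equation}
Apply Lemma \ref{lem:tail} with $m = \lfloor xN \rfloor$, $y = \sqrt{N}$ and $\eps = |H(x)-s|/2$. As $N \to \infty$, it gives
\begin{align*}
\Pr \big[ Z_N \geq \lfloor xN \rfloor + \sqrt{N} \big] & \to 0 \quad \textrm{for } x \in (v,1), \\
\Pr \big[ Z_N \leq \lfloor xN \rfloor - \sqrt{N} \big] & \to 0 \quad \textrm{for } x \in (0,v) .
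\end{align*}
Since $0 \leq Z_N/N \leq 1$, it follows that $Z_N/N \to v$ in probability, and hence $N^{-1} \Exp [Z_N] \to v$.
\end{proof}

\end{document}
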